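# Tight approximability bounds for the graph distance between plane graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Akitaya, Buchin, Kilgus, Sijben and Wenk introduced the strong and weak graph distances, which extend the Fréchet distance to embedded graphs. For two plane graphs, the best known inapproximability factor is 1.10566. We raise it to 2^(n^c) for every constant c. This holds for the strong, weak, directed and undirected distances, even if one graph is a tree with three leaves and 60 edges.

We also give a matching algorithm. The directed decision problems are solvable in polynomial time whenever the target graph is plane and its vertices are at least 5ε apart. Consequently, unless P = NP, the best polynomial-time ratio for the directed distances is Θ(Φ), where Φ is the spread of the target. On an N × N grid the best ratio is N^(1±o(1)). Finally, we prove a tight lower bound in terms of the number of faces, assuming the Exponential Time Hypothesis (ETH).

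## 1. Introduction

Graphs have straight edges, rational vertex coordinates in ℝ², and no isolated vertices. A graph is *plane* if its edges meet only at common endpoints.

A *graph mapping* s: G → H sends each vertex v to a point s(v) on an edge of H. It sends each edge uv to a simple, possibly constant, path in H from s(u) to s(v). Write δ_F and δ_wF for the Fréchet and weak Fréchet distances. The directed *strong* and *weak graph distances* [1] are

$$d_s(G,H)=\min_s\max_{e\in E(G)}\delta_F(e,s(e)),\qquad d_w(G,H)=\min_s\max_{e\in E(G)}\delta_{wF}(e,s(e)).$$

Each has an undirected version, the maximum over the two directions. We call these *the four distances*. The smallest of them is d_w(G,H).

A ρ-approximation of a distance d returns a value in [d, ρd]. We write n for the total number of vertices and [k] for {1,…,k}. Let sep(H) be the least distance between two vertices of H. The *spread* of H is Φ(H) = diam(H)/sep(H), where diam is the Euclidean diameter.

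### Previous results

Akitaya et al. [1] proved that d_s is NP-hard to approximate within 1.10566 on plane graphs. They also gave the following algorithms:

- a polynomial algorithm when G is a tree;
- a decision algorithm for plane graphs with running time O(F·|E(H)|^(2F−1)), where F is the number of faces of G;
- an approximation for plane graphs that depends on the angles of G and assumes that its edges are long;
- a polynomial algorithm for d_w on plane graphs when G is *spike-free*.

Spike-freeness is a geometric condition on the cycles of G. The arXiv version of [1] omits it, but it is needed; see [2, Section 1.1].

Buchin, Kißler and Kubon [2, Tables 1 and 2] summarize the state of the art as of December 2026; see also [3]. For two plane graphs, the best hardness factor is still 1.10566, now for both d_s and d_w. Hardness for every constant factor is known only with crossings or in dimension at least three. Hardness for a target of constant size and W[1]-hardness are likewise known only without the planarity requirement. The same paper gives an XP algorithm in the treewidth of G.

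### New results

**Theorem 1.** For every integer ρ ≥ 1 there is a plane tree H_ρ with three leaves, 60 edges, sep(H_ρ) ≥ 1/244 and Φ(H_ρ) ≤ 12000ρ for which the following problem is NP-hard. Given a connected plane graph G of maximum degree three, distinguish between two cases:

- all four distances of (G, H_ρ) are at most 1;
- all four distances exceed ρ.

Moreover, unless P = NP, no polynomial-time algorithm for plane graphs approximates

- (a) any of the four distances within 2^(n^c), for any constant c;
- (b) any of the four distances within N^(1−η), for any constant η > 0, when the vertices lie in {0,…,N}²;
- (c) either directed distance within max{C, Φ(H)/12000}, for any constant C.

**Theorem 2.** Let H be plane and let G be arbitrary, with crossings allowed. Let d be d_s or d_w. The following can be done in polynomial time:

- (a) deciding whether d(G,H) ≤ ε, for any 0 < ε ≤ sep(H)/5;
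- (b) approximating d(G,H) within 1 + 5Φ(H);
- (c) computing d(G,H) exactly when H is a path.

In particular, all four distances between plane graphs with vertices in {0,…,N}² can be approximated within 1 + 8N.

The two theorems match in four respects.

1. The dependence on the spread is optimal up to a constant factor.
2. The exponent of N is optimal.
3. The decision problem is polynomial for ε ≤ sep(H)/5 and NP-hard for ε ≤ 244·sep(H).
4. Three is the least number of leaves of a hard target tree.

**Theorem 3.** Let G be a connected plane graph with F faces, let H be a plane tree, and let c be a constant. Approximating any of the four distances within 2^(n^c) is W[1]-hard with parameter F. Under ETH, it cannot be done in time f(F)·I^(o(√F)) for any computable f, where I is the input length.

This exponent is optimal. Repeatedly deleting leaves and suppressing vertices of degree two reduces G to a planar multigraph with O(F) vertices. Hence G has treewidth O(√F), and the treewidth algorithm of [2] computes the distances exactly in time I^(O(√F)).

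Our hard instances have small angles and are not spike-free, so the algorithms of [1] do not conflict with them.

### Techniques and credit

We encode lists by paths with zigzags. This device comes from the theory of digraph homomorphisms [6], and we use it in the form given in [4]. Oriented trees with three leaves and an NP-hard homomorphism problem were found in [10]. Our task is to realize such an encoding with both graphs free of crossings and with an arbitrarily large gap. We do this by drawing both graphs in layers and sliding the layers horizontally.

The algorithm uses the constraint formulation from [1, 2] and the classical theorem on majority operations [6, 11]. The new ingredient is a geometric majority operation on the edges of H (Lemma 9).

## 2. The reduction

### 2.1 Step systems

For a ∈ [Q] and Z ⊆ [Q], define the *step*

$$\sigma(a,Z)=\{(i,i): i\in[Q],\ i\ne a\}\ \cup\ \{(a,z):z\in Z\}.$$

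It replaces the value a by any value in Z and leaves the other values unchanged. The step σ(1,{1}) is the identity.

A *step system* consists of an integer Q ≥ 3, given in unary, and a connected simple planar graph Γ. Each edge of Γ has a direction and is labelled with a nonempty sequence of steps. A *solution* is a map V(Γ) → [Q] such that the pair of values on each edge belongs to the composition of that edge's steps.

**Proposition 4.** Given a step system and an integer ρ ≥ 1 in binary, one can construct in polynomial time connected plane graphs G and H with the following properties.

1. If the system has a solution, all four distances are at most 1. Otherwise all four exceed ρ.
2. H is a tree with Q leaves and 2Q(2Q+4) edges, and it depends only on Q and ρ. If Q = 3, then sep(H) ≥ 1/244 and Φ(H) ≤ 12000ρ.
3. G has as many faces as Γ. If Q = 3, and Γ has maximum degree at most three and a vertex of degree at most two, then G has maximum degree three.
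4. The numbers of vertices do not depend on ρ. After a common scaling, all coordinates lie in {0,…,pρ}, where p is polynomial in the size of the system and independent of ρ.

We prove this in Sections 2.2–2.4.

A *layered graph* is a simple graph whose vertices are partitioned into linearly ordered layers, indexed by integers, such that:

- every edge joins consecutive layers;
- there are no two edges uv and u′v′ with u < u′ in one layer and v > v′ in the next.

Put the layers on distinct horizontal lines in their natural order, and place each layer from left to right in its given order. The resulting straight-line drawing is plane, *whatever horizontal positions are chosen*.

### 2.2 From steps to edge lists

Let S be the tree with vertices o, t_1,…,t_Q, b_1,…,b_Q and edges ot_i and t_i b_i. Put o in layer −3, the t_i in layer −2 and the b_i in layer −1, each ordered by index. Then S is a layered graph.

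We construct a layered graph A in which every edge e has a list J(e) ⊆ E(S). A *list map* is a graph homomorphism A → S that preserves the parity of layers and sends every edge e to a member of J(e).

**Layering.** Let v_0 be a vertex of minimum degree in Γ. Compute a plane straight-line drawing of Γ with distinct y-coordinates in which v_0 is lowest. For example, triangulate Γ with v_0 on the outer triangle, apply [7], and choose a suitable generic vertical direction.

Let ℓ be the maximum length of a label. Draw a horizontal line through every vertex, and 2ℓ−1 further horizontal lines between each two consecutive ones. Number all the lines 2, 3, … from the bottom, and subdivide the edges where they cross them.

The result is a layered graph. The vertices of Γ lie in even layers, and each edge of Γ has become a path of even length at least 2ℓ.

**Lists.** Pad each label with identity steps until it has one step for every two edges of its path. Assign the steps in order to consecutive two-edge subpaths, following the direction of the edge. If the subpath u, z, v receives σ(a,Z), set

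$$J(uz)=\{t_ao\}\cup\{t_ib_i:i\ne a\},\qquad J(zv)=\{ot_j:j\in Z\}\cup\{b_it_i:i\ne a\}.$$

The vertices u and v lie in even layers, so they must map to vertices of the form t_i. The assignment u ↦ t_i, v ↦ t_j extends to z exactly when (i,j) ∈ σ(a,Z).

**A copy of S.** To handle the undirected distances, add a copy of S in layers −3, −2, −1. The list of each copied edge consists of its original alone. Join the copy of b_1 to v_0 by a three-edge path through layers 0 and 1, and give these three edges the list E(S). This completes A.

**Lemma 5.** A list map A → S exists if and only if the step system has a solution.

*Proof.* By the choice of lists, the solutions correspond exactly to the restrictions to V(Γ) of list maps of the subdivided Γ. Every such list map extends to A. Map the copy of S identically, and if v_0 ↦ t_i, map the connecting path to b_1, t_1, o, t_i. ∎

### 2.3 From edge lists to heights

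Number the edges of S as 1,…,k, where k = 2Q, and put L = k+2.

For J ⊆ [k], define a path P_J with a height function h on its vertices. Start with the height sequence 0, 1, …, L. For every j ∈ J, replace the move j → j+1 by

$$j\to j+1\to j\to j+1.$$

All interior vertices have heights in {1,…,L−1}. A *height map* is a graph homomorphism that preserves heights.

**Claim.** There is a height map P_J → P_{ {j} } if and only if j ∈ J.

*Proof.* If j ∈ J, fold every other zigzag onto a single edge.

Conversely, a height map sends P_J to a walk from the first vertex of P_{ {j} } to its last vertex. This walk crosses every edge in the forward direction at least once. In particular it descends from j+1 to j. The path P_J makes such a descent only if j ∈ J. ∎

Obtain X from A by replacing each edge e with P_{J(e)}. Obtain Y from S by replacing edge j with P_{ {j} }. In both cases, the end of height 0 is identified with the endpoint in an even layer.

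**Lemma 6.** A height map X → Y exists if and only if a list map A → S exists. A height map Y → X always exists.

*Proof.* A list map extends to a height map by the Claim.

Conversely, consider a height map X → Y. The vertices of heights 0 and L are exactly the original vertices of even and odd layers, respectively. So the map restricts to a parity-preserving map V(A) → V(S).

The interior of P_{J(e)} is connected and avoids heights 0 and L. It therefore maps into the interior of a single P_{ {j} }, and the ends of P_{J(e)} map to the ends of that path. The Claim gives j ∈ J(e), so the restriction is a list map.

Finally, the copy of S in A becomes a copy of Y in X. ∎

**Lemma 7.** X and Y can be made layered graphs in which all vertices of a layer have the same height.

*Proof.* We treat X; the argument for Y is the same.

Move layer i of A to layer Li, keeping its order. Consider a path that replaces an edge between layers i and i+1. Put each of its vertices of height h in layer Li+h if i is even, and in layer L(i+1)−h if i is odd. Edges now join consecutive layers. The height of a vertex equals the distance from its layer index to the nearest multiple of 2L.

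Order the edges of A between layers i and i+1 lexicographically by their endpoints. Since A is layered, both endpoints are nondecreasing along this order. Each layer strictly between Li and L(i+1) contains only interior vertices of the corresponding paths. Order these vertices first by the edge they come from, and then by their position along its path.

Take two edges of X between the same two layers. If they belong to different paths, the edge of the earlier path has weakly earlier endpoints in both layers. If they belong to the same path, the same holds for the edge that occurs first along it. So X is layered. ∎

### 2.4 The drawing

Put T = 2ρ+4. Draw each of X and Y by the following rule. Suppose the graph has M vertices, and v is the r-th vertex of the i-th layer from the bottom. Place v at

$$\Big(T\,h(v)+\frac{r}{4M},\ \frac{i}{4M}\Big).\tag{1}$$

The term T·h(v) is constant on each layer, so both drawings are plane. Let H be the drawing of Y. Let G be the drawing of X with every edge subdivided at its midpoint.

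Extend h linearly along edges. By (1),

$$\text{every point }x\text{ of }G\text{ or }H\text{ is within distance }1/2\text{ of }(T\,h(x),0).\tag{2}$$

*Proof of Proposition 4.*

**Completeness.** Suppose the system has a solution. Lemmas 5 and 6 give height maps X → Y and Y → X. Extend them linearly along edges. The extensions are graph mappings between G and H that preserve h. By (2) they move every point by at most 1. So all four distances are at most 1.

**Soundness.** Suppose d_w(G,H) ≤ ρ, and let s be a mapping that attains this bound. Every point y on the image of an edge is within ρ of some point x of that edge. By (2),

$$|h(y)-h(x)|\le(\rho+1)/T<1/2.\tag{3}$$

The *open star* of a vertex consists of the vertex and the interiors of its edges. The components of {y ∈ H : |h(y)−i| < 1} are exactly the open stars of the vertices of height i.

Let v be a vertex of X. Since |s(v)−v| ≤ ρ, inequality (3) applies to v and s(v). Hence s(v) lies in the open star of a unique vertex φ(v) of height h(v).

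Let uv be an edge of X with midpoint m. All heights on the segment um are within 1/2 of h(u). By (3), all heights on the path s(um) differ from h(u) by less than 1. This path therefore stays in the open star of φ(u). Likewise, s(mv) stays in the open star of φ(v).

Both open stars contain s(m), and their centres are distinct. So φ(u) and φ(v) are adjacent. Thus φ is a height map, and the system has a solution by Lemmas 5 and 6. This proves property 1.

**Property 2.** The tree Y consists of 2Q paths with L+2 = 2Q+4 edges each. For Q = 3 we have L = 8 and M = 61. Then (1) gives sep(H) ≥ 1/244 and diam(H) ≤ 8T+1 ≤ 49ρ. Hence Φ(H) ≤ 12000ρ.

**Property 3.** G is a subdivision of Γ with a tree attached by one edge at v_0. That tree has maximum degree Q. The number of faces follows from Euler's formula.

**Property 4.** The parameter ρ enters only through T. All coordinates lie in [0, TL+1] and have the common denominator 8|V(X)||V(Y)|. ∎

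### 2.5 Proof of Theorem 1

We reduce from 3-colourability of connected planar graphs, which is NP-hard [8]. Take Q = 3.

Let {a,a′,a″} = [3], and apply the following five steps in order:

$$\sigma(a'',\{a'\}),\quad \sigma(a,\{a''\}),\quad \sigma(a',\{a\}),\quad \sigma(a'',\{a',a''\}),\quad \sigma(a,[3]).$$

The possible values after each step are as follows.

| Start | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| a | a | a″ | a″ | a′, a″ | a′, a″ |
| a′ or a″ | a′ | a′ | a | a | all |

So the composition is [3]² ∖ {(a,a)}.

Replace every edge of the input graph by three parallel edges carrying these labels for a = 1, 2, 3. Together they require different values at their ends.

Next, replace each vertex of degree D by a path on D vertices whose edges carry the identity step. Attach one old edge to each vertex of this path, in the cyclic order given by a plane embedding. The resulting graph Γ is simple, connected and planar. It has maximum degree three and a vertex of degree two. The step system has a solution exactly when the input graph is 3-colourable.

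Proposition 4 now gives the main assertion. A ρ-approximation distinguishes its two cases, so it remains to choose ρ.

- For (a), we may assume that c is an integer. The number n does not depend on ρ, so we can take ρ = 2^(n^c), which has polynomially many bits.
- For (b), we may assume η < 1. Take ρ = p^⌈1/η⌉ and N = pρ. Then N^(1−η) ≤ p·ρ^(1−η) ≤ ρ.
- For (c), take any integer ρ ≥ max{1,C}. ∎

### 2.6 Proof of Theorem 3

An instance of Grid Tiling has a set S_ij ⊆ [r]² for each cell of a κ × κ grid. The task is to choose one pair from each set so that vertical neighbours agree in the first coordinate and horizontal neighbours agree in the second. The problem is W[1]-hard with parameter κ. Under ETH it has no algorithm with running time f(κ)·r^(o(κ)). These results are due to Marx; see [5, Section 14.4.1].

For κ ≥ 2, the problem is a system of binary constraints on the κ × κ grid graph with domain [q], where q = r². Put Q = 2q. Any relation R ⊆ [q]² is the composition of the following 3q steps, in the order listed:

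1. σ(q+b, ∅) for b = 1,…,q;
2. σ(a, {q+b : (a,b) ∈ R}) for a = 1,…,q;
3. σ(q+b, {b}) for b = 1,…,q.

The first group excludes starting values above q. The second applies R and stores the result in the upper half of [Q]. The third moves it back.

Proposition 4 with ρ = 2^(n^c) gives an instance of polynomial length with F = (κ−1)²+1. Both claims follow. ∎

## 3. The algorithm

### 3.1 The constraint problem

Fix ε > 0, and write B(x,r) for the closed disc with centre x and radius r.

For x ∈ ℝ², let E_x be the set of edges of H that meet B(x,ε). Let ∼_x be the equivalence relation on E_x generated by having a common endpoint in B(x,ε). Its classes correspond to the components of H ∩ B(x,ε), which are called *placements* in [1]. For each edge f, the set {x : f ∈ E_x} is convex.

A *route* along an edge uv of G is a sequence

$$u=x_0,\ f_1,\ x_1,\ \dots,\ f_k,\ x_k=v$$

of points x_i of the segment uv and edges f_i of H, such that

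- f_i ∈ E_{x_{i−1}} ∩ E_{x_i} for 1 ≤ i ≤ k;
- f_i ∼_{x_i} f_{i+1} for 1 ≤ i < k.

For the strong distance we also require that the x_i occur in order along uv, with repetitions allowed. Let R_uv be the set of pairs (class of f_1 at u, class of f_k at v), taken over all routes.

We use the following formulation from [1, Section 3.1] and [2, Observation 17].

> d(G,H) ≤ ε if and only if one can choose a class of ∼_v at every vertex v of G so that all the constraints R_uv hold.

For completeness, here is why it holds with routes as defined above. By convexity, a polygonal curve p_0,…,p_k has weak Fréchet distance at most ε from uv exactly when there are points x_0 = u, x_1, …, x_k = v on uv with |p_i−x_i| ≤ ε. For the strong distance the x_i must be in order. So a graph mapping yields routes.

Conversely, fix a point s(v) in each chosen placement. A route yields a polygonal curve from s(u) to s(v) that meets the above criterion. This curve alternately moves inside a placement at x_i and along f_{i+1}. Erasing its loops only removes corners, so the criterion still holds.

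The relations R_uv can be computed in polynomial time, since E_x and ∼_x change at only polynomially many points of uv. Moreover, d(G,H) belongs to a list of critical values that can be computed in polynomial time [1, Section 3.3].

We need two classical results.

**Majority theorem** [6, 11]. Suppose each domain of a binary constraint problem carries an operation m with m(a,a,b) = m(a,b,a) = m(b,a,a) = a. Suppose every constraint is closed under applying these operations coordinatewise. Then path consistency decides satisfiability in time polynomial in the number of variables and the domain sizes. The algorithm does not need to know the operations.

**Mountain climbing theorem** [9]. Let α, β: [0,1] → [0,1] be continuous piecewise linear maps that fix 0 and 1. Then there are maps φ, ψ of the same kind with α∘φ = β∘ψ.

### 3.2 Selectors

Consider the triples of edges of H, with repetitions allowed, that lie in a common E_x. A *selector* is a symmetric function μ that chooses one member of each such triple, satisfies μ(e,e,f) = e, and has the following property for every x:

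$$e,e',f,g\in E_x\ \text{ and }\ e\sim_x e'\quad\Longrightarrow\quad \mu(e,f,g)\sim_x\mu(e',f,g).\tag{4}$$

The function μ itself does not depend on x.

**Lemma 8.** If H has a selector for ε, then d_s(G,H) ≤ ε and d_w(G,H) ≤ ε can be decided in polynomial time.

*Proof.* By (4) and symmetry, μ induces a majority operation on the classes of each ∼_x. By the majority theorem, it suffices to show that every R_uv is closed under these operations.

Suppose three routes have the same sequence of points x_i. Applying μ to their i-th edges, for every i, gives another route by (4). Its end classes are the required ones. So it remains to give any three routes a common sequence of points without changing their end classes.

*Strong distance.* By convexity, we can insert any point x of the segment x_{i−1}x_i into a route, replacing f_i by f_i, x, f_i. Three ordered sequences have a common ordered refinement.

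*Weak distance.* Identify uv with [0,1]. For j = 1, 2, 3, let α_j: [0,k_j] → [0,1] interpolate linearly between the points of route j. Two applications of the mountain climbing theorem give continuous piecewise linear maps φ_j: [0,1] → [0,k_j] with

$$\varphi_j(0)=0,\qquad\varphi_j(1)=k_j,\qquad\alpha_1\circ\varphi_1=\alpha_2\circ\varphi_2=\alpha_3\circ\varphi_3.$$

Cut [0,1] into finitely many intervals on each of which every φ_j stays inside a single interval [i−1,i]. On such an interval, let new route j use the i-th edge of old route j. The common values of the maps α_j∘φ_j at the cuts form the common sequence of points.

The first condition on routes holds by convexity. The index i changes at a cut only when φ_j equals the integer between the two corresponding intervals. The second condition is then inherited from the old route. The first and last edges are unchanged. ∎

### 3.3 Separated vertices give a selector

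**Lemma 9.** If H is plane and sep(H) ≥ 5ε, then H has a selector.

*Proof.* Scale so that ε = 1. A disc of radius less than 2.5 then contains at most one vertex of H.

The value of μ on triples with a repetition is prescribed. So let τ be a set of three distinct edges for which the convex set

$$K=\{x:\tau\subseteq E_x\}$$

is nonempty. We will choose the edge that lies between the other two.

Call a vertex *shared* if it is an endpoint of at least two edges of τ. For each shared vertex w, fix one of those edges, and let n_w be its unit direction away from w. Define the convex set

$$U=\{x\in K:\langle x-w,n_w\rangle>2\text{ for every shared }w\}.$$

Every point of K is within distance 1 of the ray from w in direction n_w. Therefore:

- **(U1)** If x ∈ U, then B(x,2) contains no shared vertex.
- **(U2)** If x ∈ K∖U, then |x−w| ≤ √5 for some shared vertex w.

**Step 1: the definition when U is empty.** By (U2), the connected set K is covered by the pairwise disjoint closed discs B(w,√5), where w ranges over the shared vertices. So K lies in one of these discs. Let μ(τ) be any edge of τ that ends at the centre of that disc.

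**Step 2: a middle edge at each x ∈ U.** Put D = B(x,2). The *piece* of an edge is its intersection with D. By (U1) and planarity, the three pieces are pairwise disjoint.

Call an edge of τ a *chord* if it has no endpoint in D. At least two edges of τ are chords, because D contains at most one vertex and no shared vertex.

The piece of a chord is the whole intersection of its supporting line with D. So each of the other two pieces lies strictly on one side of that line. Call the chord *inner* if they lie on opposite sides, and *outer* otherwise.

*There is at most one inner chord.* Suppose g is inner, f is another chord, and e is the third edge. Consider the closed part of D on the same side of g as the piece of e. It is convex and contains the pieces of e and g. It misses the piece of f, and hence the line of f. So f is outer.

*If all three edges are chords, one of them is inner.* Suppose all three are outer. Each chord cuts off a closed cap of D on the side away from the other two pieces. The cap of e is convex and misses the line of f. It contains the piece of e, so it lies strictly on the side of that line opposite to the cap of f. Thus the three caps are pairwise disjoint.

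Each of the three lines passes within distance 1 of x, and D has radius 2. So each cap contains a closed boundary arc of at least 120°. Three such arcs cannot be pairwise disjoint, a contradiction.

Define μ_x to be the inner chord if there is one, and otherwise the unique edge of τ that is not a chord. In particular, μ_x is never an outer chord.

**Step 3: μ_x does not depend on x ∈ U.** Let x′ ∈ U be sufficiently close to x. Every chord at x is still a chord at x′, because its endpoints lie outside the closed disc D. By compactness, the pieces at x′ lie in small neighbourhoods of the pieces at x. So each chord at x also keeps its type, inner or outer.

If there is an inner chord at x, it follows that μ_{x′} = μ_x. Otherwise the two chords at x are outer at both points, and the third edge is chosen at both points.

Hence μ_x is locally constant on the convex set U, and therefore constant. When U is nonempty, let μ(τ) be this constant value.

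It remains to verify (4). Fix a point x_0. The relation ∼_{x_0} is trivial unless B(x_0,1) contains a vertex w. In that case w is unique, and the only class that can have more than one member is the set W of edges ending at w.

**Step 4: if e, f ∈ W are distinct and g ∈ E_{x_0}∖W, then μ(e,f,g) ∈ W.** Take τ = {e,f,g}, so that x_0 ∈ K.

Suppose U is empty. The disc chosen in Step 1 contains x_0, so its centre is within 1+√5 < 5 of w. The centre is therefore w, and μ(τ) ∈ W.

Suppose U is nonempty. We first find a point x ∈ U with |x−w| ≤ 2.4. Take any x_1 ∈ U. If |x_1−w| ≤ 2.4, use x = x_1. Otherwise take x on the segment x_0x_1 with |x−w| = 2.4. This point lies in K and is at least 2.6 from every other vertex. Since 2.4 > √5, (U2) gives x ∈ U.

The only vertex in D′ = B(x,2.4) is w. So g contains the whole intersection of its line with D′. The set (e∪f) ∩ D′ is connected, and it is disjoint from g by planarity. It therefore lies on one side of the line of g. Hence g is an outer chord at x, and μ(τ) ≠ g.

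**Step 5: if e, e′ ∈ W and f, g ∈ E_{x_0}∖W are distinct, then (4) holds at x_0.** The vertex w is shared in neither {e,f,g} nor {e′,f,g}. Every other vertex is at least 4 from x_0. By (U2), x_0 belongs to the set U of both triples.

At x_0, the edges f and g are chords, while e and e′ are not. The set (e∪e′) ∩ B(x_0,2) is connected and misses the lines of f and g. So f has the same type in both triples, and so does g. Either both triples select f, or both select g, or they select e and e′ respectively. In each case (4) holds.

**Step 6: the remaining cases.** Let e, e′ ∈ W. If f = g, both sides of (4) equal f. If f and g both lie in W, both sides lie in W. If exactly one of them lies in W, both sides lie in W by Step 4 and the rule for repetitions. Together with Step 5, this covers all cases. ∎

### 3.4 Proof of Theorem 2

**(a)** This follows from Lemmas 8 and 9.

**(b)** Write d = d(G,H). Apply (a) at ε = sep(H)/5, and at positive values at and between the smaller critical values. This either determines d exactly or shows that d > sep(H)/5.

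In the second case, fix a vertex w of H and return

$$r=\max_{v\in V(G)}|v-w|.$$

Mapping all of G to w shows that d ≤ r. Every vertex of G is within distance d of H, so

$$r\le d+\operatorname{diam}(H)=d+\Phi(H)\operatorname{sep}(H)\le(1+5\Phi(H))\,d.$$

**(c)** Order the edges along the path H, and let μ be the median in this order. For every ε and x, the classes of ∼_x are disjoint intervals of the order, so (4) holds. Apply Lemma 8 and search the critical values.

Finally, a graph with vertices in {0,…,N}² has spread at most √2·N, and 5√2 < 8. Applying (b) in both directions gives the bound for the undirected distances. ∎
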